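\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Jac}{{\rm Jac}}

\begin{document}

\title{B\"acklund transformations of the Euler--Manakov top on extended Stiefel varieties of any rank and the least number of their values
\footnote{AMS Subject Classification 37J35, 37J70, 70E40, 14H40, 14H70}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct B\"acklund transformations of the $m$-dimensional Euler--Manakov top on every extended Stiefel variety $\bar{\cal V}(k,m)$, on $T^*O(m)$ and on $so^*(m)$. Each of them is a single reflection and preserves the Poisson structure and all Manakov integrals. They include a $k$-valued billiard map, which for $(k,m)=(2,3)$ is Fedorov's two-valued map. Their products give real exact discretizations of any even order.

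We then prove that many values are unavoidable. Let $k<m$ and let the parameters of the top be very general. Every non-constant algebraic family of maps that preserves the integrals has at least $k/2+1$ values, and at least $k$ values if each step comes with the opposite one. The billiard map attains the second bound. On $so^*(m)$ the least number of values lies between $m/2$ and $m-1$, so that no two-valued family exists for $m\ge5$.
\end{abstract}

\section{Introduction}
A discretization of an integrable system is called exact if it keeps both the Poisson structure and the first integrals unchanged \cite{Suris}. Such maps are usually multi-valued, and the number of values is the degree of the equation to be solved at each step.

For the $m$-dimensional top with the physical inertia operator, Moser and Veselov \cite{MV} obtained a second order discretization, whose step requires solving a quadratic matrix equation. For $m=3$, Bobenko, Lorbeer and Suris \cite{BLS} described a large class of exact discretizations and asked for their lift to the group and their extension to higher dimensions. Also for $m=3$, Hairer and Vilmart \cite{HV} raised the order of the Moser--Veselov scheme arbitrarily; see \cite{Ts} for further maps.

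Fedorov \cite{Fe} represented the motions with momentum of rank $k$ as a Hamiltonian system on the extended Stiefel variety $\bar{\cal V}(k,m)$. On $\bar{\cal V}(2,3)$ he found a family of exact maps which involves just one square root and has a Poinsot type interpretation. Transformations of other systems with Lax matrices of higher order were studied in \cite{Fe02,FJ}. One is thus led to ask whether the map of \cite{Fe} extends to all $k,m$, and how many values an extension must have.

The second question concerns curves of low gonality on the Prym varieties of the top. Lower bounds for gonality are known on very general Abelian varieties \cite{Pi,Vo,Ma}, and hyperelliptic curves have been excluded on very general simple Abelian varieties in families whose number of moduli is at least twice their dimension \cite{NP}. For large $m$ the Prym varieties of the top have too few moduli to be covered by these theorems.

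\paragraph{Contents of the paper.}
In Section 2 we show that the map of \cite{Fe} is the reflection along an eigenvector of Manakov's Lax matrix, and we extend it, with its geometric model, to all $k,m$. We also obtain real exact discretizations on $T^*SO(m)$ with a time step, of any even order, for every Manakov inertia operator (Theorem \ref{step}). The map of \cite{Fe} has no time step, and its continuous limit exists only on a hypersurface.

The tools of that section have known origins. The factor in the discrete Lax pair is the standard rank one dressing factor, used for the $U(n)/O(n)$-system in \cite{TW}. The links between B\"acklund transformations, points of the spectral curve and Hamiltonian flows come from \cite{KS,KV,Zu}.

Section 3 contains the main result, Theorem \ref{main}. It is a lower bound, linear in $k$, for the number of values of an {\it arbitrary} algebraic family of maps preserving the integrals. No discrete Lax pair or Poisson property is assumed. For reversible families with $k<m$ the bound is attained by the maps of Section 2. In the other cases a gap remains, which is stated in Remark 3.1.

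\section{B\"acklund transformations on $\bar{\cal V}(k,m)$, $T^*O(m)$ and discretization of the Euler--Manakov top}

Let $m\ge3$, let $a={\rm diag}(a_1,\dots,a_m)$ have distinct entries, and let $b_1,\dots,b_m$ be arbitrary. The Euler--Manakov top is the system
\begin{equation}\label{top}
\dot M=[M,\Omega],\qquad \Omega_{ij}=\frac{\partial H}{\partial M_{ij}},\qquad
H=\frac12\sum_{i<j}\frac{b_i-b_j}{a_i-a_j}M_{ij}^2 .
\end{equation}
We work over $\C$, with $\langle x,y\rangle=x^Ty$. If rank $M\le k$, with $k$ even, then
\begin{equation}\label{F}
F(z,\lambda)=\det(a+zM-\lambda{\bf I})=\Phi(\lambda)+\sum_{j=1}^{k/2}I_j(\lambda)z^{2j},\qquad \deg I_j\le m-2j,
\end{equation}
where $\Phi=\prod(a_i-\lambda)$. The coefficients of the $I_j$ are the Manakov integrals, and they are in involution \cite{Man,MF}. The spectral curve $F=0$ has the involution $\sigma(z,\lambda)=(-z,\lambda)$.

We treat two phase spaces $\cal P$ at once. Each has a 1-form $\vartheta$ and an action of $G\in O(m)$ which preserves $\vartheta$ and sends $M$ to $GMG^T$.

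The first is the space $\C^{km}$ of vectors $x^{(l)},y^{(l)}\in\C^m$, $l=1,\dots,k/2$, with
$$
M=\sum_l x^{(l)}\wedge y^{(l)},\qquad x\wedge y=xy^T-yx^T,\qquad \vartheta=\sum_l\langle y^{(l)},dx^{(l)}\rangle ,
$$
and $G$ acting on every vector. The variety $\bar{\cal V}(k,m)\subset\C^{km}$ consists of the sets of mutually orthogonal vectors with $\langle x^{(l)},x^{(l)}\rangle=\langle y^{(l)},y^{(l)}\rangle\ne0$. The second is $T^*O(m)=\{(R,M)\}$, with
$$
\vartheta=-\tfrac12{\rm tr}(MR^{-1}dR),\qquad G\cdot(R,M)=(RG^T,GMG^T).
$$
The Hamiltonian field $V$ of $H$ is defined by $d\vartheta(V,\cdot)=-dH$. It lifts (\ref{top}) by $\dot x^{(l)}=-\Omega x^{(l)}$, $\dot y^{(l)}=-\Omega y^{(l)}$, respectively by $\dot R=R\Omega$.

\paragraph{The elementary transformation.}
Let $P=(\zeta,\theta)$, $\zeta\ne0$, be a smooth point of the spectral curve. The solution of
\begin{equation}\label{eig}
(a+\zeta M)v=\theta v
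\end{equation}
is unique up to a factor, and is given by a nonzero column of the adjugate of $a+\zeta M-\theta{\bf I}$. Assuming $\langle v,v\rangle\ne0$, define ${\cal B}_P$ as the action on $\cal P$ of the reflection
\begin{equation}\label{S}
S={\bf I}-2\Pi,\qquad \Pi=\frac{vv^T}{\langle v,v\rangle}.
\end{equation}
Thus $\widetilde x^{(l)}=Sx^{(l)}$, $\widetilde y^{(l)}=Sy^{(l)}$, $\widetilde R=RS$ and $\widetilde M=SMS$.

\begin{theorem}\label{BT}
\begin{description}
\item{\rm 1)} The map ${\cal B}_P$ satisfies the discrete Lax equation
\begin{equation}\label{Lax}
(a+z\widetilde M)(\zeta{\bf I}+zS)=(\zeta{\bf I}+zS)(a+zM).
\end{equation}
It preserves $F$, the variety $\bar{\cal V}(k,m)$ and the momentum in space $RMR^T$. Its inverse is ${\cal B}_{\sigma P}$.
\item{\rm 2)} If $P$ depends analytically on the point of $\cal P$, and possibly on further variables, then
\begin{equation}\label{form}
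{\cal B}_P^*\vartheta=\vartheta-\frac{d\theta}{\zeta}.
\end{equation}
In particular, if $P$ is an intersection point of the spectral curve with a fixed curve in the $(z,\lambda)$-plane, then ${\cal B}_P$ preserves $d\vartheta$ on $\cal P$ and on $\bar{\cal V}(k,m)$, and $M\mapsto\widetilde M$ is a Poisson map of $so^*(m)$.
\end{description}
\end{theorem}

\noindent{\it Proof.} Normalize $\langle v,v\rangle=1$ locally. Since $\langle v,Mv\rangle=0$, we have $\theta=\langle v,av\rangle$ and $\Pi M\Pi=0$.

1). By (\ref{eig}), $\zeta M\Pi=-(a-\theta{\bf I})\Pi$ and $\zeta\Pi M=\Pi(a-\theta{\bf I})$. Hence
$$
\zeta(\widetilde M-M)=-2\zeta(\Pi M+M\Pi)=2[a,\Pi]=[S,a].
$$
This is the coefficient of $z$ in (\ref{Lax}); that of $z^2$ is $\widetilde MS=SM$. So $F$ is preserved. Scalar products and $RMR^T$ are preserved because $S$ is orthogonal. Finally $\widetilde Mv=-Mv$, so $v$ is the eigenvector for $\widetilde M$ at $\sigma P$, and $S^2={\bf I}$.

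2). On both spaces, substitution gives ${\cal B}_P^*\vartheta-\vartheta=\frac12{\rm tr}(MS\,dS)$. From $\langle v,dv\rangle=0$ we get $S\,dS=2(v\,dv^T-dv\,v^T)$. Therefore
$$
{\cal B}_P^*\vartheta-\vartheta=2\langle dv,Mv\rangle=-\frac2\zeta\langle dv,av\rangle=-\frac{d\theta}\zeta .
$$
If $P$ stays on a fixed curve, this form is closed. The last claim follows by the reduction $T^*O(m)\to so^*(m)$. $\Box$

\paragraph{The billiard map.}
Fix $\lambda^*\notin\{a_i\}$, and let ${\cal B}_{\lambda^*}$ be the multi-valued map ${\cal B}_P$ with $P=(\zeta,\lambda^*)$, where $\zeta$ runs over the roots of $F(\zeta,\lambda^*)=0$. By (\ref{form}) it preserves $\vartheta$ itself.

For generic $M$ of rank $k$ there are $k$ simple roots, and $\langle v,v\rangle\ne0$ for each of them. Since the matrices of rank $k$ form an irreducible variety, one example suffices. Take $M=\sum\mu_l\,e_{2l-1}\wedge e_{2l}$ with generic $\mu_l$. The roots are given by $\mu_l^2\zeta^2=-(a_{2l-1}-\lambda^*)(a_{2l}-\lambda^*)$, and $v$ lies in the plane of $e_{2l-1},e_{2l}$. It satisfies $\langle v,(a-\lambda^*{\bf I})v\rangle=0$, which excludes $\langle v,v\rangle=0$ because $a_{2l-1}\ne a_{2l}$. Thus ${\cal B}_{\lambda^*}$ has $k$ branches.

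\paragraph{Geometric model.}
The $k$-plane $\Lambda={\rm im}\,M$ is fixed in space and carries the symplectic form $\varpi(Mp,u)=\langle p,u\rangle$, $u\in\Lambda$. Attach to the body the confocal cones
$$
Q(c)=\{u\in\C^m:\ \langle u,(a-c{\bf I})^{-1}u\rangle=0\}.
$$
In the continuous motion $\Lambda$ remains tangent to $m-k$ of them (see \cite{Fe}). The discrete motion is a billiard with the same caustics.

\begin{proposition} Let $M$ be generic of rank $k$.
\begin{description}
\item{\rm 1)} The planes $\Lambda$ and $S\Lambda$ are tangent to the same cones $Q(c)$, where $c$ runs over the $m-k$ roots of $I_{k/2}$.
\item{\rm 2)} Each branch of ${\cal B}_{\lambda^*}$ is the reflection in the hyperplane tangent to $Q(\lambda^*)$ along a generator $\ell\in\Lambda$. The generators that occur are exactly those for which this hyperplane cuts $\Lambda$ in the $\varpi$-orthogonal complement of $\ell$.
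\end{description}
\end{proposition}

\noindent{\it Proof.} 1). Write $M=ZJZ^T$, where the columns of $Z$ span $\Lambda$ and $J$ is the standard symplectic $k\times k$ matrix. Then $I_{k/2}(c)=\Phi(c)\det(Z^T(a-c{\bf I})^{-1}Z)$. The vanishing of this determinant is the tangency condition, and $I_{k/2}$ is preserved.

2). Let $\ell=Mp\ne0$ and $v=(a-\lambda^*{\bf I})^{-1}\ell$. The condition on $\ell$ reads $v^\perp\cap\Lambda=p^\perp\cap\Lambda$. It means that $p+\zeta v\in\Lambda^\perp=\ker M$ for some $\zeta\ne0$, that is, $\ell+\zeta Mv=0$. This is (\ref{eig}). It implies $\langle v,\ell\rangle=0$, so $\ell$ lies on the cone and $v$ is the normal there. $\Box$
\medskip

\noindent{\bf Remark 2.1.} The map of \cite{Fe} on $\bar{\cal V}(2,3)$ has the form $\widetilde x=x+v/\alpha$, $\widetilde y=y-\beta v/\alpha$, where $\ell=y+\beta x\in Q(\lambda^*)$ and $v=(a-\lambda^*{\bf I})^{-1}\ell$. Here $\langle v,y\rangle=-\beta\langle v,x\rangle$, and conservation of $\langle x,x\rangle$ forces $1/\alpha=-2\langle v,x\rangle/\langle v,v\rangle$. So that map is (\ref{S}).

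\paragraph{Time step and continuous limit.}
For small $z$ let $\lambda_i(z)$ be the eigenvalue of $a+zM$ near $a_i$. It is even in $z$, and the second order perturbation formula gives
$$
h_i(z,M):=\frac{a_i-\lambda_i(z)}{z^2}=\sum_{j\ne i}\frac{M_{ij}^2}{a_i-a_j}+O(z^2).
$$
The eigenvector is close to $e_i$, so $S$ is close to $S_i={\bf I}-2e_ie_i^T$. The map
$$
\Psi_i(\zeta)=S_i\circ{\cal B}_{(\zeta,\lambda_i(\zeta))}
$$
acts by the rotation $S_iS\in SO(m)$. It is analytic in $\zeta$, and $\Psi_i(0)={\rm id}$. Given $p\ge1$, define $\gamma_1,\dots,\gamma_p$ by the diagonal Pad\'e approximation
\begin{equation}\label{Pade}
e^u=\prod_{j=1}^p\frac{1+\gamma_ju/2}{1-\gamma_ju/2}+O(u^{2p+1}).
\end{equation}

\begin{theorem}\label{step} Let $|\zeta|\,\|M\|$ and $|\epsilon|\,\|M\|$ be sufficiently small.
\begin{description}
\item{\rm 1)} $\Psi_i(\zeta)$ is the time one map of the Hamiltonian $\int_0^\zeta h_i(z,M)\,dz$. All these maps commute.
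\item{\rm 2)} The product
$$
{\cal T}_\epsilon=\prod_{i=1}^m\prod_{j=1}^p\Psi_i(\epsilon\gamma_jb_i/2)
$$
is the time $\epsilon$ map of a function of the Manakov integrals of the form $H+O(\epsilon^{2p})$. It is therefore an exact discretization of (\ref{top}) of order $2p$ on $\bar{\cal V}(k,m)$, $T^*SO(m)$ and $so^*(m)$. It is real for real $a,b,\epsilon$.
\end{description}
\end{theorem}

\noindent{\it Proof.} 1). The matrix $S_i$ preserves $\vartheta$ and $F$. Regard $\zeta$ as a variable in (\ref{form}). Then $\Psi_i^*d\vartheta=d\vartheta+\zeta^{-2}d\zeta\wedge d\lambda_i$. Evaluate this on $\partial_\zeta$ and a vector $V$ tangent to $\cal P$. Since $h_i(\zeta,\cdot)$ is invariant, we get
$$
d\vartheta(\partial_\zeta\Psi_i,\Psi_{i*}V)=-dh_i(V)=-dh_i(\Psi_{i*}V).
$$
So $\Psi_i(\zeta)$ is the flow of the time dependent Hamiltonian $h_i(\zeta,\cdot)$. All the $h_i(z,\cdot)$ are functions of the Manakov integrals and hence commute, which gives 1).

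2). The logarithm of (\ref{Pade}) shows that $\sum\gamma_j=1$ and $\sum\gamma_j^{2l+1}=0$ for $0<l<p$. As $h_i$ is even in $z$, the Hamiltonians of the factors add up to
$$
\frac\epsilon2\sum_i b_ih_i(0,M)+O(\epsilon^{2p+1})=\epsilon H+O(\epsilon^{2p+1}).
$$
For real data the sum is real, because the set $\{\gamma_j\}$ is closed under conjugation. $\Box$

\section{Shifts on the Prym variety and the least number of values of a B\"acklund transformation}

Fix an even $k$, $2\le k\le m$, and let $K_0\subset\C$ be the algebraic closure of ${\mathbb Q}(a_1,\dots,a_m)$. We call $M$ of rank $k$ {\it very general} if the coefficients of $I_1,\dots,I_{k/2}$ in (\ref{F}) are algebraically independent over $K_0$. By the next lemma this excludes only countably many proper subvarieties.

\begin{lemma}
The coefficients of $I_1,\dots,I_{k/2}$ are algebraically independent functions on the variety of skew matrices of rank $k$.
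\end{lemma}

\noindent{\it Proof.} Take orthonormal $u_1,\dots,u_k$, and let $\chi_i(\lambda)$ be the determinant of the compression of $a-\lambda{\bf I}$ to $\{u_1,\dots,u_i\}^\perp$. We have $\chi_1=\sum_iu_{1i}^2\prod_{l\ne i}(a_l-\lambda)$. By Lagrange interpolation this is an arbitrary polynomial with leading term $(-\lambda)^{m-1}$. A symmetric matrix with simple spectrum is diagonal in an orthonormal basis, so the argument can be repeated. Hence $(\chi_1,\dots,\chi_k)$ fills a dense set among the tuples with the prescribed leading terms.

For $M=\sum_l s^l\mu_l\,u_{2l-1}\wedge u_{2l}$, expansion of the determinant in minors of $M$ gives
$$
I_j=s^{j(j+1)}\big(\mu_1^2\cdots\mu_j^2\,\chi_{2j}(\lambda)+O(s)\big).
$$
The coefficients of these leading terms satisfy no polynomial relation. A relation among the coefficients of the $I_j$ would produce one in the lowest order in $s$. $\Box$
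\medskip

From now on $M$ is very general. The affine curve $F=0$ is then smooth by Bertini's theorem, since the family (\ref{F}) has only the base points $(0,a_i)$, where $\Phi'\ne0$. It is irreducible, because the member $\Phi+z^k$ is irreducible by Eisenstein's criterion and has the same degree $m$. Let $C$ be its smooth completion, and let $A=(1-\sigma)\Jac(C)$ be the Prym variety, the identity component of $\ker(1+\sigma)$.

Let ${\cal I}_F$ be the set of all skew matrices $M'$ of rank $k$ with the same polynomial $F$. The eigenvectors of $a+zM'$ form a line subbundle ${\cal L}(M')\subset{\cal O}_C^m$. Item 1) below is the usual eigenvector correspondence \cite{AvM}. We include its proof because we need it at every point of ${\cal I}_F$.

\begin{proposition}\label{shift}
\begin{description}
\item{\rm 1)} The map ${\cal L}:{\cal I}_F\to{\rm Pic}(C)$ has finite fibers. It maps every irreducible curve in ${\cal I}_F$ rationally into one coset of $A$.
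\item{\rm 2)} For generic $P\in C$ one has ${\cal L}({\cal B}_PM)={\cal L}(M)(P-\sigma P)$. For generic $P,P'$ the maps ${\cal B}_P,{\cal B}_{P'}$ commute at the points of $\cal P$ over $M$.
\end{description}
\end{proposition}

\noindent{\it Proof.} 1). The function $z$ has degree $m$ on $C$. We claim that the map ${\cal O}_{{\mathbb P}^1}^m\to z_*{\cal L}^{-1}$ given by the coordinates of the eigenvector is an isomorphism. On the smooth affine curve, ${\cal L}^{-1}$ is the cokernel of $(a+zM')^T-\lambda{\bf I}$. This cokernel is $\C[z]^m$, with $\lambda$ acting as $(a+zM')^T$, which proves the claim for finite $z$.

The part of $F$ of degree $m$ shows that $M'$ has $k$ distinct nonzero eigenvalues, so $\C^m=\ker M'\oplus{\rm im}\,M'$. Over $z=\infty$ there are $k$ points at which $\lambda/z$ equals these eigenvalues, and there $v$ is the corresponding eigenvector of $M'$. At the other $m-k$ points $\lambda$ equals a root $c$ of $I_{k/2}$. There $v\in\ker M'$ and $(a-c{\bf I})v\in{\rm im}\,M'$, so $v$ is an eigenvector of the compression of $a$ to $\ker M'$ with eigenvalue $c$. The roots are distinct, so the $m$ vectors are independent. The claim follows.

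Consequently $\deg{\cal L}$ does not depend on $M'$, and $\cal L$ determines $a+zM'$ up to conjugation by a constant matrix. That matrix commutes with $a$ and so is diagonal. Hence $\cal L$ determines $M'_{ij}M'_{ji}=-(M'_{ij})^2$, and the fibers are finite.

The vectors $v(P)$ and $v(\sigma P)$ are right and left eigenvectors of the same matrix, so their scalar product is nonzero if the eigenvalue is simple. It is a section of $({\cal L}\otimes\sigma^*{\cal L})^{-1}$ whose zeros lie in a finite set depending only on $F$. Thus ${\cal L}\otimes\sigma^*{\cal L}$ takes finitely many values, which gives the second assertion.

2). Near $(0,a_1)$ we have $\langle v,v\rangle\ne0$, so ${\cal B}_P$ is defined for generic $P$. By (\ref{Lax}), $\zeta{\bf I}+zS$ defines a nonzero map ${\cal L}(M)\to{\cal L}(\widetilde M)\otimes z^*{\cal O}(1)$, which has $m$ zeros. One of them is $P$. At $z=-\zeta$ the matrix equals $2\zeta\Pi$ and kills every eigenvector of $a-\zeta M$ whose eigenvalue differs from $\theta$. So the divisor of zeros is $P+z^{-1}(-\zeta)-\sigma P$, as required.

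The action of $S_1$ commutes with every ${\cal B}_P$. By Theorem \ref{step}, ${\cal B}_P$ and ${\cal B}_{P'}$ therefore commute for $P,P'$ near $(0,a_1)$. This is an identity between rational functions on $C\times C$, so it holds generically. $\Box$

\paragraph{The lower bound.}
By a {\it $d$-valued family} at $M$ we mean an algebraic function $t\mapsto\widetilde M(t)\in{\cal I}_F$ of $t\in\C$, possibly reducible, which has $d$ branches, not all constant. It is {\it reversible} if, for generic $t$, the set of shifts ${\cal L}(\widetilde M(t))\otimes{\cal L}(M)^{-1}$ contains the opposite of each of its elements.

Consider any algebraic family of transformations of $\bar{\cal V}(k,m)$ that preserves the Manakov integrals and whose effect on $M$ depends on the parameter $t$, for instance a time step. Applied to one very general initial point, it yields a family in the above sense with no more values. The same holds for $so^*(m)$ and $T^*SO(m)$, with $k=2[m/2]$.

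The billiard map, with $t=\lambda^*$, is reversible by Proposition \ref{shift}. It is non-constant, since $\widetilde M$ has the different limits $S_1MS_1$ and $S_2MS_2$ as $P$ tends to $(0,a_1)$ and $(0,a_2)$.

\begin{theorem}\label{main}
Put $n=k/2$ if $k<m$, and $n=k/2-1$ if $k=m$. Consider a $d$-valued family at a very general $M$ of rank $k$.
\begin{description}
\item{\rm 1)} Suppose that $a_1,\dots,a_m$ are algebraically independent over $\mathbb Q$, or that $m\ge3k$. Then $d\ge n+1$, and $d\ge2n$ if the family is reversible. In particular, for $k<m$ the least number of values of a reversible family is exactly $k$, and it is attained by ${\cal B}_{\lambda^*}$.
\item{\rm 2)} For arbitrary distinct $a_i$ one has $d\ge n$, and $d\ge2n-2$ if the family is reversible.
\end{description}
\end{theorem}

\noindent{\bf Remark 3.1.} The line $\lambda=a_1+tz$ meets the spectral curve in at most $m-1$ points other than $(0,a_1)$. By Theorem \ref{BT} this gives a family of Poisson maps with at most $m-1$ values. So, for algebraically independent $a_i$, the least number of values on $so^*(m)$ satisfies
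$$
m/2\le d_{\min}\le m-1 .
$$
We do not determine the exact minimum for non-reversible families with $k\ge4$, nor for reversible ones with $k=m$. In the latter case it lies between $m-2$ and $m$.
\medskip

The following notion covers both kinds of families. Let $f$ be a non-constant map from a smooth connected projective curve $D$ to an Abelian variety. We say that $f$ has {\it width $\le r$} if there is a non-constant function $\xi:D\to{\mathbb P}^1$ such that either
\begin{description}
\item{(a)} $\deg\xi\le r+1$, or
\item{(b)} $\deg\xi\le2r$, and $D$ has an involution $\iota$ with $\xi\circ\iota=\xi$ and $f\circ\iota=-f+{\rm const}$.
\end{description}
We first exclude maps of small width for certain degenerate spectral curves, and then pass to $C$ by specialization.

\paragraph{Degenerate spectral curves.}
Let $n\ge2$, and let $Y$ be a general curve of genus $2n-3$. By the Brill--Noether and Gieseker--Petri theorems \cite[Ch.~V]{ACGH}, $Y$ has no non-constant function of degree less than $n$, and it has a one-dimensional family of base point free pencils $N$ of degree $n$, for which $H^1(N^2)=0$. For $n=2$ these facts are elementary.

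Take a general point $q\in Y$. Then $h^0(N^2)=4$ and $h^0(N^2(q))=5$, so $|N^2(q)|$ has no base points. Let $B$ be a general divisor in it, and put $L=N(q)$. Let $X\to Y$ be the double cover defined by $L^2={\cal O}(B+q)$, and let $A_X$ be its Prym variety. The space of anti-invariant holomorphic differentials on $X$ is
\begin{equation}\label{W}
W=H^0(Y,\omega_Y\otimes L),\qquad \dim W=3n-3 .
\end{equation}

For given $Y$ the data $(N,q,B)$ depend on $1+1+4=6$ parameters. The branch divisor $B+q$, of degree $2n+2$, determines them up to finitely many choices. Hence these covers have codimension $2n-4$ in the moduli space of double covers. Fix an irreducible family $\cal S$ of them with this codimension. At a general member, its Kodaira--Spencer classes form a subspace $T$ of the invariant part $H^1(X,T_X)^+$, whose annihilator satisfies
\begin{equation}\label{Tperp}
T^\perp\subset H^0(X,\omega_X^2)^+,\qquad \dim T^\perp=2n-4 .
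\end{equation}

We shall need two plane models of $X$. Let $\lambda$ be a function on $Y$ whose polar divisor $Z$ is a general member of $|N|$, and let $w$ have divisor $B-2Z-q$. Then $\C(X)=\C(Y)(\sqrt w)$. The fiber of $\lambda$ through $q$ is reduced, and $w$ has a pole at only one of its points, so $\C(Y)=\C(\lambda,w)$. With $w_1(\lambda),\dots,w_n(\lambda)$ the branches of $w$, put
\begin{equation}\label{models}
F_0=(\lambda-\lambda(q))\prod_{i=1}^n(z^2-w_i),\qquad
F_1=\prod_{i=1}^n\big(1-z^2(\lambda-\lambda(q))^2w_i\big).
\end{equation}
Both are irreducible polynomials in $z,\lambda$. Each defines a curve birational to $X$, with covering involution $z\mapsto-z$. Since $w_i=O(\lambda^2)$ at infinity, the coefficient of $z^{2j}$ has degree at most $2n+1-2j$ in $F_0$ and at most $4j$ in $F_1$.

\begin{proposition}\label{key}
For very general $X$ in $\cal S$ there is no map $f:D\to A_X$ of width $\le n-1$.
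\end{proposition}

\noindent{\it Proof.} As in \cite{NP}, we deform $D$ together with $X$. Pairs $(D,f)$ over members of $\cal S$ are parameterized by countably many smooth varieties, the strata of relative Hilbert schemes. A very general point of $\cal S$ is a regular value of all their projections to $\cal S$. So every $\eta\in T$ extends to a tangent vector of a family of pairs $(D,f)$, with some Kodaira--Spencer class $\eta_D\in H^1(D,T_D)$.

Let $f^*:H^1(X)^-\to H^1(D)$ be the pull-back, and let $f_*$ be its adjoint for the cup products. Both preserve Hodge types and commute with the Gauss--Manin connection $\nabla$. By Griffiths' formula \cite[Ch.~10]{VoB}, for holomorphic differentials on a curve $\int\nabla_\eta\alpha\wedge\beta$ is a universal constant times the Serre pairing $\langle\eta,\alpha\beta\rangle$. Therefore
\begin{equation}\label{IVHS}
\langle\eta_D,f^*\alpha\cdot\gamma\rangle=\langle\eta,\alpha\cdot f_*\gamma\rangle,\qquad \alpha\in W,\quad\gamma\in H^0(D,\omega_D).
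\end{equation}

{\it Step 1. Let $g$ be a rational function on $D$, and let $U\subset W$ be a subspace of dimension at least $2n-2$ such that $g f^*\alpha$ is holomorphic for all $\alpha\in U$. Then $E\alpha=f_*(gf^*\alpha)$ is multiplication by a constant on $U$.}

This is a symmetrizer argument in the spirit of \cite{Do}. By (\ref{IVHS}), $\langle\eta,\alpha\,E\beta\rangle=\langle\eta_D,g\,f^*\alpha\,f^*\beta\rangle$ is symmetric in $\alpha,\beta\in U$. Hence $\alpha\,E\beta-\beta\,E\alpha\in T^\perp$. By (\ref{Tperp}), for each $\alpha\ne0$ the space
$$
U_\alpha=\{\beta\in U:\ \alpha\,E\beta=\beta\,E\alpha\}
$$
has dimension at least 2. Its nonzero elements are the $\beta$ with $E\beta/\beta=E\alpha/\alpha$. So the spaces ${\mathbb P}U_\alpha$ form a partition of ${\mathbb P}U$.

Let ${\cal U}\subset{\mathbb P}U$ be the open set on which $\dim U_\alpha$ is minimal. It is a union of members of the partition, and $\alpha\mapsto U_\alpha$ is a morphism from $\cal U$ to a Grassmannian. Suppose it takes two different values $U_\alpha,U_\beta$. Pull back a hyperplane section that contains $U_\beta$ and not $U_\alpha$. Its closure is a hypersurface in ${\mathbb P}U$ disjoint from ${\mathbb P}U_\alpha\subset{\cal U}$. This is impossible, as $\dim{\mathbb P}U_\alpha\ge1$.

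Thus $E$ is multiplication by a single rational function $\varphi$ on $Y$. If $\varphi$ is not constant, it has at least $n$ poles. Then all $\alpha\in U$ vanish, as sections of $\omega_Y\otimes L$, on a divisor $Z'$ of degree $n$. But $\deg L(-Z')=1$, so $h^0(\omega_Y\otimes L(-Z'))=2n-3<\dim U$. Hence $\varphi$ is constant.

Taking $g=1$ and $U=W$, we get $f_*f^*=c_0\,{\rm id}$ on $W$. Here $c_0\ne0$, because $f^*\alpha\neq0$ for some $\alpha$, and then $\int_D f^*\alpha\wedge\overline{f^*\alpha}\ne0$.
\smallskip

{\it Step 2.} Suppose that $f$ has width $\le n-1$. The rational differentials on $D$ form a vector space of dimension $\deg\xi$ over $\C(\xi)$. The elements of $f^*W$ have zero trace to ${\mathbb P}^1$, and in case (b) they are anti-invariant under $\iota$. In both cases their span over $\C(\xi)$ has dimension at most $n-1$. By (\ref{W}), the $\C[t]$-module
$$
{\cal R}=\Big\{\alpha(t)=\sum_j\alpha_jt^j\in W[t]:\ \sum_j\xi^jf^*\alpha_j=0\Big\}
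$$
has rank at least $2n-2$. The quotient $W[t]/{\cal R}$ has no torsion, so $\cal R$ is a direct summand. Hence $U=\{\alpha(\tau):\alpha\in{\cal R}\}$ has dimension at least $2n-2$ for every $\tau\in\C$.

For $\alpha\in{\cal R}$ consider
$$
\gamma(\tau)=\frac{f^*\alpha(\tau)}{\xi-\tau}=-\sum_j\frac{\xi^j-\tau^j}{\xi-\tau}\,f^*\alpha_j .
$$
The first expression is regular where $\xi=\infty$, and the second where $\xi$ is finite. So $\gamma(\tau)$ is holomorphic. Step 1 with $g=1/(\xi-\tau)$ gives
$$
f_*\gamma(\tau)=c(\tau)\,\alpha(\tau),\qquad c(\tau)\in\C .
$$
Let $\alpha$ belong to a basis of $\cal R$, so that $\alpha(\tau)\ne0$ for all $\tau$. Its degree $e$ is positive, since $f^*$ is injective. The left side is a polynomial in $\tau$ with leading term $-c_0\alpha_e\tau^{e-1}\ne0$. As $\alpha$ has no zeros, $c(\tau)$ is a nonzero polynomial. So the right side has degree at least $e$, a contradiction. $\Box$

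\paragraph{Specialization.}
The next lemma ensures that a curve in $A$ can be detected on the part $A_X$ of a degenerate fiber. Let $K\subset\C$ be generated over $K_0$ by the coefficients of $F$.

\begin{lemma}\label{simple}
If $k\ge4$, then $A$ has no Abelian subvarieties defined over $K$ other than $0$ and $A$.
\end{lemma}

\noindent{\it Proof.} Work over $K_0$. Let $O$ be the open set of pairs $(P,P')$ of points of the $(z,\lambda)$-plane with $z(P)z(P')\ne0$ and $P'\ne P,\sigma P$. The family (\ref{F}) contains $z^2,\lambda z^2,z^4$ with free coefficients. So on $O$ the conditions $F(P)=F(P')=0$ are two independent linear equations for the coefficients. The triples $(P,P',F)$ satisfying them form a bundle of affine spaces over $O$, and its divisor class group is zero.

The same then holds for its generic fiber over the space of polynomials $F$. That fiber is obtained from $C\times C$, over $K$, by removing the diagonal, the graph of $\sigma$ and some fibers of the two projections. These divisors therefore generate ${\rm Pic}(C\times C)$ over $K$. Since $C$ has the $K$-point $(0,a_1)$, every $K$-endomorphism of $\Jac(C)$ comes from such a divisor class, and so lies in ${\mathbb Z}+{\mathbb Z}\sigma$.

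By Poincar\'e's theorem, an Abelian subvariety of $A$ defined over $K$ is the image of $A$ under a $K$-endomorphism of $\Jac(C)$. As $\sigma=-1$ on $A$, this image is $0$ or $A$. $\Box$
\medskip

\noindent{\it Proof of Theorem} \ref{main}. Put $\nu=n$ in item 1) and $\nu=n-1$ in item 2). We may assume $\nu\ge1$. Suppose that $d\le\nu$, or that the family is reversible and $d\le2\nu-1$.
\smallskip

{\it Step 1: a map of width $\le\nu-1$.} The pairs $(t,\delta)$, where $\delta$ is a shift, sweep out a curve in $\C\times\Jac(C)$ of degree at most $d$ over the $t$-line. By Proposition \ref{shift}, on one of its components $\delta$ is non-constant and lies in a coset of $A$. Let $D$ be the smooth completion of this component, $\xi=t$, and $f=\delta-{\rm const}:D\to A$.

If $d\le\nu$, condition (a) holds with $r=\nu-1$. In the reversible case $(t,\delta)\mapsto(t,-\delta)$ preserves the whole curve. If it moves $D$, then $2\deg\xi\le d$ and (a) holds. If it preserves $D$, then $\deg\xi$ is even, hence at most $2\nu-2$, and (b) holds.

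For $\nu=1$ we have obtained a rational curve in $A$, which is absurd. Let $\nu\ge2$, so that $k\ge4$. The conjugates of $(D,f)$ under ${\rm Aut}(\C/K)$ also have width $\le\nu-1$. The images of their Jacobians generate a nonzero Abelian subvariety defined over $K$. By Lemma \ref{simple}, finitely many conjugates $D_i$ give a homomorphism $u:\prod\Jac(D_i)\to\Jac(C)$ with image $A$. By Poincar\'e's theorem there are a homomorphism $u'$ in the opposite direction and an integer $e>0$ with
\begin{equation}\label{uu}
uu'=e(1-\sigma),\qquad (1+\sigma)u=0 .
\end{equation}

{\it Step 2: degeneration of $C$.} Take $X$ as in Proposition \ref{key}, with $\nu$ in place of $n$, and its models (\ref{models}). All the objects of Step 1 are defined over a countable field. We embed this field into the algebraically closed field of complex Puiseux series in $s$. Algebraically independent coefficients of $F$ can be sent to any algebraically independent Laurent series, and such series exist with any prescribed initial terms. The embedding then extends to the whole field. In view of the degree bounds after (\ref{models}), we can arrange the following.
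\begin{itemize}
\item If the $a_i$ are algebraically independent, then so are, over $\mathbb Q$, all coefficients of (\ref{F}) except that of $\lambda^m$. Since $2n+1\le m$ and $2n\le k$, we make $F$ proportional to $F_0+O(s)$.
\item If $m\ge3k$, we keep $K_0$ fixed and choose $\lambda_0$ with $\Phi(\lambda_0)\ne0$. Since $4j\le m-2j$ for $j\le n$, we make $F(z,\lambda_0+s\lambda)=\Phi(\lambda_0)F_1+O(s)$.
\item In item 2), we keep $K_0$ fixed. Since $2\nu+3\le m$ and $2\nu+2\le k$, we make $sF=z^2F_0+O(s)$.
\end{itemize}
In each case $C$ acquires a plane model whose special fiber has a reduced component birational to $X$, on which $\sigma$ is the covering involution.
\smallskip

{\it Step 3: reduction.} After taking a root of $s$, all the data are defined over $\C((s))$, and the minimal regular models of $C$ and of the $D_i$ are semistable. The involutions extend to these models. Since $X$ has positive genus, it is the normalization of a component of the special fiber of $C$.

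For a curve with semistable reduction, the identity component of the special fiber of the N\'eron model of its Jacobian is an extension, by a torus, of the product of the Jacobians of the normalized components \cite[Ch.~9]{BLR}. Hence $u,u'$ induce homomorphisms of these products, which still satisfy (\ref{uu}). As $1-\sigma\ne0$ on the factor $\Jac(X)$, some normalized component $D'$ of the special fiber of some $D_i$ gives a nonzero homomorphism $\Jac(D')\to\Jac(X)$. Its image lies in $A_X$. We obtain a non-constant map $f':D'\to A_X$.

It remains to bound its width. The component $D'$ defines a valuation of the function field of $D_i$ with residue field $\C(D')$. Restrict it to the subfield $\C((s))(\xi)$. The residue degrees of all extensions of this restriction add up to at most $\deg\xi$. In particular, its residue field is transcendental over $\C$. By the ruled residue theorem \cite{Ohm}, such a residue field of a rational function field has the form $\C(\xi')$. So $\xi'$ is a function on $D'$ with $\deg\xi'\le\deg\xi$.

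If $D_i$ satisfies (a), so does $D'$. Suppose it satisfies (b). If $\iota$ moves $D'$, there are two extensions of residue degree $\deg\xi'$. Then $2\deg\xi'\le\deg\xi$, and $D'$ satisfies (a). If $\iota$ preserves $D'$, it fixes $\xi'$, and the relation $u\iota_*=-u$ on $\Jac(D_i)$ gives $f'\circ\iota=-f'+{\rm const}$. Then $D'$ satisfies (b).

Thus $f'$ has width $\le\nu-1$, which contradicts Proposition \ref{key}. $\Box$

\end{document}
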